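\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tam}{\mathcal{T}_{n}}
\newcommand{\mTam}{\mathcal{T}_{n}^{(m)}}
\newcommand{\cTam}{\mathcal{T}_{n}^{\langle m\rangle}}
\newcommand{\Arr}{\mathcal{B}_{n}^{(m)}}
\newcommand{\Pm}{\mathcal{P}^{\langle m\rangle}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\title{The $m$-Cover Posets of the Tamari Lattices via Bracket Arrays}
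\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kallipoliti and M\"uhle proved that the $m$-Tamari lattice is the Dedekind--MacNeille completion of the $m$-cover poset of the Tamari lattice. We give a short, self-contained proof. Bracket matching turns an $m$-Dyck path into an array whose $m$ rows are elements of the Tamari lattice. In these coordinates the $m$-cover poset is a subset of the $m$-Tamari lattice, and every entry of every array is attained both by a lower bound and by an upper bound from this subset. The same coordinates prove the conjecture of Kallipoliti and M\"uhle on the bouncing map. We also include a short proof of their criterion for the $m$-cover posets of a bounded poset to be lattices.
\end{abstract}

\maketitle

\section{Introduction and Results}

A finite lattice can be recovered from any subposet that generates it both by joins and by meets: it is the Dedekind--MacNeille completion $\DM$ of that subposet. Kallipoliti and M\"uhle \cite{KM} used this principle to build the $m$-Tamari lattice $\mTam$ of Bergeron and Pr\'eville-Ratelle \cite{BP} out of the classical Tamari lattice $\Tam$. To a bounded poset $\PP$ they attach a poset $\Pm$ of multichains, its \emph{$m$-cover poset} (Definition~\ref{def:cover}). Our main purpose is to give a simple proof of their completion theorem.

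\begin{theorem}[{\cite[Theorem~1.4]{KM}}]\label{thm:main}
For all $m,n>0$, the lattices $\mTam$ and $\DM\bigl(\cTam\bigr)$ are isomorphic.
\end{theorem}

The proof in \cite{KM} classifies and counts the join- and meet-irreducible elements of both posets, and compares them through a \emph{strip decomposition} of $m$-Dyck paths. It then derives density of the irreducibles from the canonical join and meet representations in $\Tam$. We need none of these steps. We write the elements of $\mTam$ as $m\times n$ arrays subject to two conditions, and observe that the elements of $\cTam$ satisfy these conditions. Both kinds of density then follow from one pair of explicit bounds. No outside result is used.

We add two complements, neither of which enters the proof of Theorem~\ref{thm:main}. The first is a short proof of the criterion that tells when no completion is needed.

\begin{theorem}[{\cite[Theorem~1.1]{KM}}]\label{thm:lattice}
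For a finite bounded poset $\PP$, all the posets $\Pm$ with $m>0$ are lattices if and only if the Hasse diagram of $\PP\setminus\{\hat0\}$ is a tree rooted at $\hat1$.
\end{theorem}

The second concerns the map $\zeta$ obtained by composing the strip decomposition with the \emph{bouncing map}; see Section~\ref{sec:strip}. The next statement is conjectured in \cite[Section~3.3]{KM}, following \cite{M}, and we know of no earlier proof.

\begin{theorem}\label{thm:bounce}
For all $m,n>0$, the map $\zeta$ is an order-isomorphism from $\mTam$ onto its image in the direct product $(\Tam)^{m}$.
\end{theorem}

The coordinates that we use have a long history. For $m=1$ they are the bracket vectors of Huang and Tamari \cite{HT}. For general $m$ they are a rescaled form of the distance functions of Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle. The order criterion in Proposition~\ref{prop:arrays} is equivalent to \cite[Propositions~4 and~5]{BFP}, and our proof of it shortens their strategy of climbing by one rotation at a time. Ceballos, Padrol and Sarmiento \cite{CPS} have similar coordinates for all $\nu$-Tamari lattices. A realization of $\mTam$ by multichains in $\Tam$ was obtained by Pons \cite{P} from the metasylvester lattice. The bounds in Lemma~\ref{lem:bounds} have the shape of the irreducible elements found in \cite{KM}, although irreducibility plays no role here. What we contribute to Theorem~\ref{thm:main} is the observation that, in these coordinates, it reduces to the two direct checks in Lemmas~\ref{lem:inclusion} and~\ref{lem:bounds}.

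Section~\ref{sec:cover} contains the order-theoretic background and the proof of Theorem~\ref{thm:lattice}. We set up the arrays in Section~\ref{sec:arrays}, prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and prove Theorem~\ref{thm:bounce} in Section~\ref{sec:strip}.

\section{The $m$-Cover Poset}\label{sec:cover}

\subsection{Posets and Their Completions}

All posets are finite. A \emph{bounded} poset has a least element $\hat0$ and a greatest element $\hat1$. We write $p\lessdot q$ if $q$ covers $p$, and $[n]=\{1,\dots,n\}$. Tuples, vectors and arrays are always ordered entrywise, and $p^{a}$ inside a tuple stands for $a$ copies of $p$. Recall that a finite poset with a greatest element is a lattice as soon as any two elements have a meet.

For a subset $A$ of a poset $\QQ$, let $A^{u}$ and $A^{l}$ be its sets of upper and lower bounds in $\QQ$. The \emph{Dedekind--MacNeille completion} $\DM(\QQ)$ consists of the sets $A\subseteq\QQ$ with $A^{ul}=A$, ordered by inclusion. The following criterion is standard \cite[Chapter~7]{DP}.

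\begin{lemma}\label{lem:dm}
Let $\QQ$ be a subposet of a finite lattice $\LL$. If every element of $\LL$ is both a join and a meet of elements of $\QQ$, then $\LL\cong\DM(\QQ)$.
\end{lemma}
\begin{proof}
For $x\in\LL$ put $\QQ_{x}=\{q\in\QQ\mid q\le x\}$. Since $x=\bigvee\QQ_{x}$, we have $x\le y$ if and only if $\QQ_{x}\subseteq\QQ_{y}$. If $A\subseteq\QQ$ has join $x$, then $A^{u}=\{q\in\QQ\mid q\ge x\}$ has meet $x$, so $A^{ul}=\QQ_{x}$. Hence the elements of $\DM(\QQ)$ are exactly the sets $\QQ_{x}$.
\end{proof}

\subsection{The Construction and the Lattice Criterion}

\begin{definition}\label{def:cover}
The \emph{$m$-cover poset} $\Pm$ of a bounded poset $\PP$ is the subposet of $\PP^{m}$ formed by the multichains $x_{1}\le\dots\le x_{m}$ such that $x_{m}$ equals or covers $x_{s}$ whenever $x_{s}\ne\hat0$.
\end{definition}

Thus $\Pm$ consists of $(\hat0^{m})$ and the tuples $(\hat0^{a},p^{b},q^{c})$ with $p\lessdot q$ and $a+b+c=m$, which is the description used in \cite{KM}.

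\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The tree condition says that $[z,\hat1]$ is a chain for every $z\ne\hat0$. Suppose that it holds. Two elements with a common lower bound other than $\hat0$ are then comparable, so $p\wedge q$ exists and lies in $\{\hat0,p,q\}$ for all $p,q\in\PP$. Given $\xx,\yy\in\Pm$, define a multichain $\zz$ by $z_{s}=x_{s}\wedge y_{s}$. If $z_{s}\ne\hat0$, say $z_{s}=x_{s}$, then $x_{s}=z_{s}\le z_{m}\le x_{m}$ shows that $z_{m}$ equals or covers $z_{s}$. So $\zz\in\Pm$, and $\Pm$ is a lattice.

Conversely, suppose that $\PP^{\langle2\rangle}$ is a lattice. Let $\hat0\ne z<w$, and let $(c,d)$ be the join of $(z,z)$ and $(\hat0,w)$. For every $p$ with $z\le p\lessdot w$, the pair $(p,w)$ is an upper bound of both, so $d=w$ and $z\le c\le p$. As $c\ne\hat0$, this forces $c\lessdot w$ and hence $p=c$. Thus each $w>z$ has only one lower cover in $[z,\hat1]$. Descending from $\hat1$, we see that $[z,\hat1]$ is a chain.
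\end{proof}

\section{Application: The Tamari Lattices}

\subsection{The $m$-Dyck Paths and Their Bracket Arrays}\label{sec:arrays}

An \emph{$m$-Dyck path} of size $n$ is a word with $n$ north-steps $N$ and $mn$ east-steps $E$, in which every prefix has at most $m$ times as many east-steps as north-steps. The \emph{height} of an east-step is the number of north-steps before it. A path is determined by the multiset of heights of its east-steps.

Suppose that an east-step is directly followed by a north-step, and let $\bar\pf$ be the shortest factor that begins with this north-step and is itself an $m$-Dyck path. Replacing $E\bar\pf$ by $\bar\pf E$ is a \emph{rotation}. The poset $\mTam$ consists of the $m$-Dyck paths of size $n$, where $\pf\le\pf'$ if a sequence of rotations leads from $\pf$ to $\pf'$. We write $\Tam=\mathcal{T}_{n}^{(1)}$.

Read each north-step of $\pf\in\mTam$ as $m$ opening brackets and each east-step as one closing bracket. This gives a well-bracketed word. Let $E_{1,i},\dots,E_{m,i}$ be the east-steps, from left to right, that close the brackets of the $i$-th north-step $N_{i}$. Let $x_{s}(i)$ be the height of $E_{s,i}$. We call $\bb(\pf)=(x_{1},\dots,x_{m})$ the \emph{bracket array} of $\pf$; its rows $x_{s}$ are vectors indexed by $[n]$.

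\begin{definition}
Let $\Arr$ be the poset of integer arrays $\xx=(x_{1},\dots,x_{m})$ such that, for all $i,j\in[n]$ and $s\in[m]$,
\begin{gather}
i\le x_{1}(i)\le\dots\le x_{m}(i)\le n,\tag{B1}\label{B1}\\
i<j\le x_{s}(i)\quad\Longrightarrow\quad x_{m}(j)\le x_{s}(i).\tag{B2}\label{B2}
\end{gather}
\end{definition}

Both conditions are preserved by entrywise minima, and the array with all entries $n$ satisfies them. Hence $\Arr$ is a lattice.

\begin{proposition}\label{prop:arrays}
The map $\bb$ is an order-isomorphism from $\mTam$ to $\Arr$. A rotation changes exactly one entry of the bracket array.
\end{proposition}
\begin{proof}
Let $\xx=\bb(\pf)$. Condition~\eqref{B1} is clear. If $i<j\le x_{s}(i)$, then the brackets of $N_{j}$ open between $N_{i}$ and $E_{s,i}$, so they close before $E_{s,i}$. This is \eqref{B2}. The map $\bb$ is injective because $\xx$ lists the heights of all east-steps.

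Suppose that $E_{s,i}$ has height $j$ and is followed by a north-step, necessarily $N_{j+1}$. The rotation moves $E_{s,i}$ past the well-bracketed factor that runs from $N_{j+1}$ to $E_{m,j+1}$. This preserves the matching and the heights of all other east-steps. Its only effect on $\xx$ is therefore to raise $x_{s}(i)$ from $j$ to $x_{m}(j+1)$. In particular, $\bb$ is order-preserving.

We claim that if $\xx<\yy\in\Arr$, then some rotation $\pf'$ of $\pf$ satisfies $\bb(\pf')\le\yy$. Let $E_{s,i}$ be the \emph{last} east-step of $\pf$ with $x_{s}(i)<y_{s}(i)$, and let $j=x_{s}(i)$. Since $j<n$, it is not the final step of $\pf$. Suppose that the next step is an east-step $E_{t,k}$. Then $y_{t}(k)=x_{t}(k)=j$ by the choice of $E_{s,i}$. The bracket closed by $E_{t,k}$ was opened before the one closed by $E_{s,i}$, so either $k=i$ and $t>s$, or $k<i\le j$. In both cases \eqref{B1} and \eqref{B2} give $y_{s}(i)\le y_{t}(k)=j$, a contradiction. So $E_{s,i}$ is followed by a north-step, and we may rotate there. The new entry is
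\[
x_{m}(j+1)\le y_{m}(j+1)\le y_{s}(i),
\]
by \eqref{B2} and $i<j+1\le y_{s}(i)$. This proves the claim.

By iteration, whenever $\bb(\pf)\le\yy\in\Arr$ there is a path $\qf\ge\pf$ with $\bb(\qf)=\yy$. The path $(NE^{m})^{n}$ has the least array, $x_{s}(i)=i$, so $\bb$ is surjective. Taking $\yy=\bb(\pf')$ and using injectivity shows that $\bb(\pf)\le\bb(\pf')$ implies $\pf\le\pf'$.
\end{proof}

From now on we use the case $m=1$ to identify $\Tam$ with the poset of \emph{bracket vectors}. These are the maps $v\colon[n]\to[n]$ such that $i\le v(i)$, and $i<j\le v(i)$ implies $v(j)\le v(i)$. The least element is given by $\hat0(i)=i$. Every cover relation is a rotation, so two bracket vectors that form a cover differ in exactly one position.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both $\cTam$ and $\Arr$ are now sets of $m\times n$ arrays with the entrywise order.

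\begin{lemma}\label{lem:inclusion}
We have $\cTam\subseteq\Arr$.
\end{lemma}
\begin{proof}
Let $\xx\in\cTam$. Being a multichain of bracket vectors, it satisfies \eqref{B1}. Let $i<j\le x_{s}(i)$. Then $x_{s}\ne\hat0$, so $x_{m}$ equals or covers $x_{s}$, and these two vectors agree at $i$ or at $j$. In the first case $x_{m}(j)\le x_{m}(i)=x_{s}(i)$, and in the second $x_{m}(j)=x_{s}(j)\le x_{s}(i)$. Thus \eqref{B2} holds.
\end{proof}

\begin{lemma}\label{lem:bounds}
For all $\xx\in\Arr$, $s\in[m]$ and $i\in[n]$, there are $\yy,\zz\in\cTam$ with
\[
\yy\le\xx\le\zz\qquad\text{and}\qquad y_{s}(i)=x_{s}(i)=z_{s}(i).
\]
\end{lemma}
\begin{proof}
Put $j=x_{s}(i)$, and define
\[
u(k)=\begin{cases}j,&k=i,\\ k,&\text{otherwise},\end{cases}\qquad
v(k)=\begin{cases}j,&i\le k\le j,\\ n,&\text{otherwise},\end{cases}\qquad
w(k)=\begin{cases}j,&i<k\le j,\\ n,&\text{otherwise}.\end{cases}
\]
These are bracket vectors, directly from the definition. If $j=n$, then $v=w$. If $j<n$, then $v\lessdot w$. Indeed, $v$ and $w$ differ only at $i$, and a bracket vector $v'$ with $v<v'\le w$ has $i<j+1\le v'(i)$, which forces $v'(i)\ge v'(j+1)=n$. Hence
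\[
\yy=\bigl(\hat0^{s-1},u^{m-s+1}\bigr)\qquad\text{and}\qquad\zz=\bigl(v^{s},w^{m-s}\bigr)
\]
belong to $\cTam$, and $y_{s}(i)=z_{s}(i)=j$.

We have $\yy\le\xx$ by \eqref{B1}. An entry $z_{t}(k)$ other than $n$ equals $j$, and it has either $k=i$ and $t\le s$, or $i<k\le j$. In both cases $x_{t}(k)\le j$, by \eqref{B1} and \eqref{B2}. So $\xx\le\zz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:inclusion}, $\cTam$ is a subposet of the lattice $\Arr$. By Lemma~\ref{lem:bounds}, each $\xx\in\Arr$ is the entrywise maximum of the elements of $\cTam$ below it, and hence their join. Likewise it is the entrywise minimum, and hence the meet, of those above it. Lemma~\ref{lem:dm} and Proposition~\ref{prop:arrays} give $\DM\bigl(\cTam\bigr)\cong\Arr\cong\mTam$.
\end{proof}

\begin{example}
Let $m=2$ and $n=4$, and write vectors as words. The path $NNEEENEENEEE$ has the bracket array $\xx=(2234,\,4234)$. It is not in $\mathcal{T}_{4}^{\langle2\rangle}$, because $2234<3234<4234$. For $(s,i)=(1,1)$, Lemma~\ref{lem:bounds} gives
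\[
(2234,\,2234)\le\xx\le(2244,\,4244).
\]
For $(s,i)=(2,1)$ it gives the lower bound $(1234,\,4234)$, and $\xx$ is the join of the two lower bounds.
\end{example}

\subsection{The Strip Decomposition and the Bouncing Map}\label{sec:strip}

We recall the definitions from \cite{KM}. Number the east-steps of $\pf\in\mTam$ from left to right. For $t\in[m]$, let $\qf_{t}\in\Tam$ be obtained by deleting all east-steps whose number is not congruent to $t$ modulo $m$. The \emph{strip decomposition} of $\pf$ is $(\qf_{1},\dots,\qf_{m})$. For $s<t$, let $\beta_{s,t}$ act on $(\Tam)^{m}$ by replacing the $s$-th and $t$-th components by their meet and their join, respectively. The \emph{bouncing map} applies
\[
\beta_{1,2},\ \beta_{1,3},\ \dots,\ \beta_{1,m},\ \beta_{2,3},\ \dots,\ \beta_{m-1,m}
\]
in this order, and $\zeta(\pf)$ is the image of $(\qf_{1},\dots,\qf_{m})$ under this map.

\begin{proof}[Proof of Theorem~\ref{thm:bounce}]
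By Proposition~\ref{prop:arrays} it suffices to show that $\zeta(\pf)=\bb(\pf)$. Write $\xx=\bb(\pf)$, and regard each $\qf_{t}$ as a bracket vector.

The factor of $\pf$ strictly between $E_{s,i}$ and $E_{s+1,i}$ is well-bracketed, so its number of east-steps is divisible by $m$. Hence the numbers of $E_{1,i},\dots,E_{m,i}$ run through all residues modulo $m$, and each $\qf_{t}$ keeps exactly one of these steps. Say that $\qf_{t}$ keeps $E_{s,i}$. What remains in $\qf_{t}$ strictly between $N_{i}$ and $E_{s,i}$ consists of north-steps together with one later east-step for each of them, so it is a $1$-Dyck path, possibly empty. Therefore $N_{i}$ is matched with $E_{s,i}$ in $\qf_{t}$, and $\qf_{t}(i)=x_{s}(i)$. It follows that each column $\bigl(\qf_{1}(i),\dots,\qf_{m}(i)\bigr)$ is a rearrangement of $\bigl(x_{1}(i),\dots,x_{m}(i)\bigr)$.

Call a vector $v$ a \emph{selection} if $v(i)\in\{x_{1}(i),\dots,x_{m}(i)\}$ for all $i$. Every selection is a bracket vector, since $i<j\le v(i)$ implies $v(j)\le x_{m}(j)\le v(i)$ by \eqref{B1} and \eqref{B2}. The entrywise minimum and maximum of two selections are again selections, so they are the meet and the join in $\Tam$. The $\qf_{t}$ are selections, so throughout the bouncing each $\beta_{s,t}$ simply puts the $s$-th and $t$-th entries of every column in increasing order. The maps $\beta_{1,2},\dots,\beta_{1,m}$ bring the least entry of each column to the first row, the maps $\beta_{2,3},\dots,\beta_{2,m}$ bring the next one to the second row, and so on. In the end every column is sorted, and by \eqref{B1} the result is $\xx$.
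\end{proof}

\end{document}
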